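# The pebbling threshold of the hypercube

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the $d$-dimensional cube has a sharp pebbling threshold at $(\sqrt2-1+O(1/d))\,2^d/d$. The lower bound holds for every graph, in terms of its order and maximum degree. The matching upper bound holds under a local condition satisfied by high-dimensional tori, regular graphs of large girth and sparse random graphs. Both bounds extend to moves of any fixed cost.

## 1. Introduction

A *configuration* on an $n$-vertex graph $G$ is a function $z:V(G)\to\{0,1,2,\dots\}$. Its number of pebbles is $|z|=\sum_v z(v)$. A *move* removes two pebbles from a vertex and puts one on a neighbour. A vertex is *reachable* if some sequence of moves leaves a pebble on it, and $z$ is *solvable* if every vertex is reachable.

A *random $t$-configuration* is chosen uniformly from all $\binom{n+t-1}{t}$ configurations with $t$ pebbles [6]. The *pebbling threshold* $\tau(G)$ is the least $t$ for which it is solvable with probability at least $1/2$.

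### Previous results

Moews [10] determined the threshold of paths and the range of all possible thresholds. Bushaw and Kettle [4] treated paths independently, and found the order of the threshold for grids of fixed dimension.

The cube $Q_d$ has been studied since the model was introduced [6]. The best bounds I know of are
$$
\tau(Q_d)=\Omega\big(2^{(1-\epsilon)d}\big),\qquad \tau(Q_d)=O\big(2^d/(\log d)^{1-\epsilon}\big)\qquad\text{for every }\epsilon>0;
$$
see [7, Theorem 8.9] and [4]. They are credited to Czygrinow and Wagner and, to my knowledge, also to unpublished work of Alon. The earlier paper [2] quotes the upper bound as $O(2^d/d)$, without proof. I know the work of Czygrinow and Wagner only through these accounts. On either account, the order of magnitude of $\tau(Q_d)$ was open.

### New results

**Theorem 1.** *There is an absolute constant $C$ such that the following hold for a random $t$-configuration on $Q_d$, as $d\to\infty$.*

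1. *If $t\le(\sqrt2-1-C/d)\,2^d/d$, any given vertex is reachable with probability $O(1/d)$.*
2. *If $t\ge(\sqrt2-1+C/d)\,2^d/d$, all vertices are reachable with probability $1-o(1)$.*

*In particular, $\tau(Q_d)=(\sqrt2-1)\,2^d/d+O(2^d/d^2)$.*

We prove more general statements. Fix an integer $r\ge2$, let a move remove $r$ pebbles instead of two, and write $\tau_r$ for the resulting threshold. Put
$$
\phi(y)=\sum_{j=0}^r\frac{y^j}{j!},\qquad \rho=\max_{y>0}\frac{y}{\phi(y)},
$$
and let $y_*$ attain the maximum. Then $0<\rho<1$. For $r=2$ we have $y_*=\sqrt2$ and $\rho=\sqrt2-1$.

The function $\rho\phi(y)-y$ has minimum $0$ at $y_*$ and second derivative at least $\rho$. Hence
$$
\rho\phi'(y_*)=1,\qquad \rho\phi(y)\ge y+\tfrac\rho2(y-y_*)^2\quad(y\ge0). \tag{1}
$$

**Theorem 2.** *Let $G$ have $n$ vertices and maximum degree $\Delta\ge1$, and put $q=(\rho/(\Delta+r))^{1/(r-1)}$. If $t\le nq-2\sqrt{nq}$, then in a random $t$-configuration any given vertex is reachable with probability at most $\frac43(1+y_*)q$.*

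Call $G$ *$(R,K)$-spreading* if, whenever $\operatorname{dist}(u,v)\le R$, at most $K$ neighbours $w$ of $v$ satisfy $\operatorname{dist}(u,w)\le\operatorname{dist}(u,v)$. The cube is $(R,R)$-spreading for every $R$.

**Theorem 3.** *For all integers $r\ge2$ and $A\ge1$ there is an $R$ such that, for every $K$, the following holds with some constant $C$ and all sufficiently large $D$.*

*Let $G$ be $(R,K)$-spreading, with all degrees in $[D,2D]$ and with $n\le\exp(D^A)$ vertices. Put $q_0=(\rho/D)^{1/(r-1)}$. If $t\ge(1+Cq_0)q_0n$, then a random $t$-configuration is solvable with probability at least $1-\exp(-D^A)$.*

For $D$-regular graphs as in Theorem 3, the two theorems give a sharp threshold at
$$
\tau_r(G)=\big(1+O(D^{-1/(r-1)})\big)\,n\,(\rho/D)^{1/(r-1)}. \tag{2}
$$
Section 6 gives examples. It also determines the order of the threshold for fixed Cartesian powers of cliques, a question raised in [2].

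### Method and credit

The starting point is the idea behind Moews's paper [10]. Replace the uniform configuration by independent geometric variables, estimate the failure probability at one target accurately enough for a union bound, and transfer back.

Moews's one-target estimates use the weight $\sum_u z(u)2^{-\operatorname{dist}(u,v)}$. At the threshold of the cube this weight has exponentially large mean, so we need different estimates.

For the lower bound we use the van den Berg–Kesten inequality [3], which applies because geometric variables are memoryless. For the upper bound we apply Janson's inequality to random tree-shaped pebbling strategies. The main work is to bound the overlap of two such strategies.

That step is in the spirit of the random-path second moment method in percolation [5]. Conditions similar to spreading appear in work on majority bootstrap percolation [1].

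## 2. The geometric model

For $0<q<1$, let $\mathbb P_q$ be the law of a configuration $Z$ with independent coordinates satisfying $\mathbb P_q(Z(v)\ge j)=q^j$. An *up-set* is a set of configurations closed under adding pebbles. Write $\mu_t$ for the law of a random $t$-configuration.

The first lemma is a version of the transfer in [10, §§2–3].

**Lemma 4.** *Let $\mathcal A$ be an up-set, and put $t_\pm=(nq\pm2\sqrt{nq})/(1-q)$. If $t\le t_-$, then $\mu_t(\mathcal A)\le\frac43\mathbb P_q(\mathcal A)$. If $t\ge t_+$, then $\mu_t(\mathcal A^c)\le\frac43\mathbb P_q(\mathcal A^c)$.*

*Proof.* Given $|Z|=t$, the law of $Z$ is $\mu_t$. Adding a pebble at $v$ with probability $(z(v)+1)/(n+t)$ turns $\mu_t$ into $\mu_{t+1}$. So $\mu_t(\mathcal A)$ is nondecreasing in $t$.

The total $|Z|$ has mean $nq/(1-q)$ and variance $nq/(1-q)^2$. By Chebyshev's inequality it lies in $[t_-,t_+]$ with probability at least $3/4$. Both claims follow. ∎

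**Lemma 5** (van den Berg and Kesten [3]). *For up-sets $\mathcal A,\mathcal B$, the up-set $\mathcal A+\mathcal B=\{a+b:a\in\mathcal A,\ b\in\mathcal B\}$ satisfies*
$$\mathbb P_q(\mathcal A+\mathcal B)\le\mathbb P_q(\mathcal A)\,\mathbb P_q(\mathcal B).$$

*Proof.* Let $Z'$ be an independent copy of $Z$. For $S\subseteq V(G)$, let $E_S$ be the event that some $a\in\mathcal A$ and $b\in\mathcal B$ satisfy

- $a(u)\le Z(u)$ and $b(u)\le Z'(u)$ for $u\in S$;
- $a(u)+b(u)\le Z(u)$ for $u\notin S$.

Fix $v\notin S$ and condition on all variables away from $v$. Among the pairs $(a,b)$ meeting the constraints away from $v$, if there are any, choose one minimising $a(v)+b(v)$. The conditional probability of $E_S$ is then $q^{a(v)+b(v)}$, and that of $E_{S\cup\{v\}}$ is at least $q^{a(v)}q^{b(v)}$.

Thus $\mathbb P(E_S)\le\mathbb P(E_{S\cup\{v\}})$. Comparing $S=\emptyset$ with $S=V(G)$ proves the lemma. ∎

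We use Janson's inequality in the following form ([8]; see also [9, Theorem 2.14]). Let $(S_i)$ be a finite indexed family of nonempty sets of independent Bernoulli trials, with repetitions allowed. Let $I_i$ indicate that all trials in $S_i$ succeed. Put
$$\mu=\sum_i\mathbb EI_i,\qquad \bar\Delta=\sum_{(i,j):\,S_i\cap S_j\ne\emptyset}\mathbb EI_iI_j,$$
where the second sum includes $i=j$. Then $\mathbb P(\sum_iI_i=0)\le\exp(-\mu^2/(2\bar\Delta))$.

Write $g\wedge g'$ for the pointwise minimum of two configurations.

**Lemma 6.** *Let $g,g'$ be independent samples from a finitely supported law $\nu$ on nonzero configurations. Put*
$$\Gamma=\mathbb E\big[q^{-|g\wedge g'|}\,\mathbf 1(|g\wedge g'|>0)\big].$$
*With $\mathbb P_q$-probability at least $1-e^{-1/(2\Gamma)}$, we have $Z\ge g$ for some $g$ in the support of $\nu$.*

*Proof.* Realise $Z(v)$ as the length of the initial run of successes in a sequence of Bernoulli($q$) trials. Then $Z\ge g$ says that a certain set of $|g|$ trials succeeds. The sets for $g$ and $g'$ share $|g\wedge g'|$ trials.

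Repeat the set for $g$ exactly $\lceil s\,\nu(g)q^{-|g|}\rceil$ times. As $s\to\infty$, we have $\mu/s\to1$ and $\bar\Delta/s^2\to\Gamma$. Apply Janson's inequality. ∎

## 3. Proof of Theorem 2

Give the initial pebbles rank $0$. Give a pebble created by a move a rank one more than the largest rank consumed. Let $\mathcal E_k(v)$ be the up-set of configurations from which one can gather $r$ pebbles on $v$, all of rank less than $k$. Put $b_k=\max_v\mathbb P_q(\mathcal E_k(v))$, so that $b_0=0$.

Every pebble is made from a set of initial pebbles, and coexisting pebbles are made from disjoint sets. A pebble on $v$ with rank between $1$ and $k$ came from a neighbour $u$. Its initial pebbles form a configuration in $\mathcal E_k(u)$.

Consequently $\mathcal E_{k+1}(v)$ is covered by the sets
$$
\{z:z(v)\ge r-j\}+\mathcal E_k(u_1)+\dots+\mathcal E_k(u_j),
$$
where $0\le j\le r$ and $\{u_1,\dots,u_j\}$ is a multiset of neighbours of $v$. There are at most $\binom{\Delta+j-1}{j}\le(\Delta+r)^j/j!$ such multisets. Lemma 5 gives
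$$
b_{k+1}\le q^r\phi\big((\Delta+r)b_k/q\big).
$$
Since $(\Delta+r)q^{r-1}=\rho$ and $\rho\phi(y_*)=y_*$, induction shows that $(\Delta+r)b_k\le qy_*$ for all $k$.

If $v$ is reachable, then either $Z(v)\ge1$, or $Z$ lies in the increasing union $\bigcup_k\mathcal E_k(u)$ for some neighbour $u$. This has probability at most $q+qy_*$. Lemma 4 finishes the proof. ∎

## 4. Random pebbling strategies

We now turn to Theorem 3. Fix a target vertex $v$.

A strategy will be a tree in $G$ rooted at $v$. A node with $j\le r$ children *demands* $r-j$ initial pebbles. If all demands are met, we can work up from the leaves: each node gathers $r$ pebbles and sends one to its parent. So $v$ is reachable.

**Constants.** Lemma 7 supplies an integer $\kappa$ depending only on $r$. Put
$$
m=D^\kappa,\qquad \ell=4(\kappa+A+4),\qquad M=24\ell,\qquad R=2M,\qquad q=q_0(1+C_2q_0).
$$
The constant $C_2\ge1$, and a further constant $\varepsilon\in(0,1)$, are chosen in Lemma 12. Implied constants depend only on $r,A,K$. Those appearing before Lemma 12 do not depend on $\varepsilon$ or $C_2$.

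We take $D$ large in terms of all constants. Note that
$$\rho/D\le q_0\le q\le2q_0,\qquad q^{-r}\le(D/\rho)^2.$$

### 4.1 The tree

Define
$$
h(y)=y+\tfrac\rho4(y-y_*)^2+q,\qquad y_0=0,\qquad y_{k+1}=\min\{h(y_k),\,\varepsilon/q\}.
$$
Let $N$ be the first index with $y_N=\varepsilon/q$, and put $L=N+5\ell$. Since $h(y)\ge y+q$, we have $L=O(D^2)$.

Consider the complete ordered $r$-ary tree of height $L$. A node at depth $i$ has *level* $L-i$. Assign independent numbers $J_\xi$ to its nodes as follows.

- At a level $k>N$, let $J_\xi=r$.
- At a level $k\le N$, let
$$\mathbb P(J_\xi=j)=\frac{y_k^j}{j!\,\phi(y_k)}\qquad(0\le j\le r).$$

In particular, $J_\xi=0$ at level $0$. The random tree $T$ contains the root and, for each $\xi\in T$, the first $J_\xi$ children of $\xi$.

Write $T_\xi$ for the subtree consisting of $\xi$ and its descendants. An *antichain* is a set of nodes none of which is a strict ancestor of another.

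**Lemma 7.** *For a suitable $\kappa=\kappa(r)$ and every $s\ge1$, given $\xi\in T$, the expected number of $s$-element antichains in $T_\xi$ is at most $m^s$.*

*Proof.* Let $\lambda_k$ be the mean number of children at level $k$. For $k\le N$ it equals $\lambda(y_k)$, where $\lambda(y)=y\phi'(y)/\phi(y)$.

By (1), $\lambda(y)\le\rho\phi'(y)\le1$ for $y\le y_*$. Moreover $\lambda$ is smooth, bounded by $r$, and equal to $1$ at $y_*$. So there is a positive integer $\sigma=\sigma(r)$ with
$$
\lambda(y)\le1+\sigma\tfrac\rho2(y-y_*)\le h'(y)^\sigma\qquad(y\ge y_*).
$$
For $k\le N-2$ we have $y_{k+1}=h(y_k)$, so convexity of $h$ gives
$$
h'(y_k)\le\frac{h(y_{k+1})-y_{k+1}}{h(y_k)-y_k}.
$$
All these differences lie between $q$ and $O(D^2)$. Telescope over the indices $k\le N-2$ with $y_k\ge y_*$, and use $\lambda_k\le r$ on the top $5\ell+2$ levels. This gives
$$
\Lambda:=\prod_{k=0}^L\max(1,\lambda_k)=O(D^{3\sigma}).
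$$

Take $\kappa=3\sigma+5$. For $\xi$ at level $k$, let $e_k=\mathbb E\sum_Fm^{-|F|}$, summed over nonempty antichains $F\subseteq T_\xi$. Then $e_0=1/m$ and
$$1+e_k=1/m+\mathbb E(1+e_{k-1})^{J_\xi}.$$
For $0\le x\le1$ and $j\le r$ we have $(1+x)^j\le1+jx+2^rx^2$. So if $e_{k-1}\le2^{-r}/L$, then $e_k\le1/m+(\lambda_k+1/L)e_{k-1}$. By induction,
$$
e_k\le(k+1)(1+1/L)^k\Lambda/m\le3(L+1)\Lambda/m\le2^{-r}/L.
$$
In particular $e_k\le1$, which proves the lemma. ∎

### 4.2 The embedding

Let $I(a,b)$ be the set of vertices on geodesics from $a$ to $b$. By spreading, two vertices at distance $i\le R$ are joined by at most $K^i$ geodesics. For such a pair, $|I(a,b)|=O(1)$.

We construct a homomorphism $f:T\to G$ by visiting nodes in depth-first order. At each node $\xi$, we first choose $f(\xi)$ and then reveal $J_\xi$. The root is placed at $v$.

Suppose the next node $\xi$ has parent $\alpha$. Let $I^*$ be the union of the sets $I(f(\beta),f(\gamma))$ over all already placed nodes $\beta,\gamma$, possibly equal, within tree distance $M$ of $\alpha$. Choose $f(\xi)$ uniformly among the neighbours $w$ of $f(\alpha)$ satisfying
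$$
\operatorname{dist}(u,w)=\operatorname{dist}(u,f(\alpha))+1\qquad\text{for every }u\in I^*. \tag{3}
$$
The set $I^*$ has $O(1)$ vertices, all within distance $2M=R$ of $f(\alpha)$. Each excludes at most $K$ neighbours. Hence there are always at least $D_0=D-O(1)$ choices.

A *history* is an initial part of this process that has positive probability. Given any history, the next node is placed at any specified vertex with probability at most $1/D_0$. This remains true if we also condition on unrevealed numbers $J_\xi$.

The *median* of three nodes is the unique node lying on all three tree paths between them. The *$i$-stem* of a node of depth at least $i$ consists of that node and its $i-1$ nearest ancestors.

**Lemma 8.**

(a) *Nodes at tree distance $i\le M$ have images at distance exactly $i$.*

(b) *Suppose three nodes have pairwise tree distances at most $M$, and images $a,b,c$. Then the image of their median is the only vertex of $I(a,b)\cap I(a,c)\cap I(b,c)$.*

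(c) *Let $i\le M$. Condition on $T$ and on the history just before the first node of the $i$-stem of $\xi$ is placed. Then $f(\xi)$ equals any specified vertex with probability at most $(K/D_0)^i$.*

*Proof.* We prove (a) and (b) by induction as nodes are placed. Let $\xi$ be the new node and $\alpha$ its parent. The tree path from an earlier node to $\xi$ passes through $\alpha$, so (3) gives (a).

For (b), triples with a repeated node are trivial. Consider a triple $\beta,\gamma,\xi$ with $\beta,\gamma$ placed earlier. Replacing $\xi$ by $\alpha$ does not change the median.

By (3), this replacement lowers the distance to every vertex of $I(f(\beta),f(\gamma))$ by exactly one. So a vertex of that set lies in $I(f(\beta),f(\xi))$ if and only if it lies in $I(f(\beta),f(\alpha))$. The same holds with $\gamma$ in place of $\beta$. The triple intersection is therefore unchanged, and (b) follows.

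For (c), part (a) shows that the stem must follow one of at most $K^i$ geodesics. Each is followed with probability at most $D_0^{-i}$. ∎

Call $(T,f)$ *good* if any two nodes whose images are at distance $i\le4\ell$ have tree distance exactly $i$. In that case $f$ is injective and its image is an induced tree.

**Lemma 9.** *The pair $(T,f)$ is good with probability at least $1/2$.*

*Proof.* Lemma 7 gives $\mathbb E|T|\le m$, so $|T|\le4m$ with probability at least $3/4$. Condition on such a tree.

By Lemma 8(a), we need only consider nodes $\alpha,\beta$ at tree distance greater than $24\ell$. Suppose $\alpha$ is placed first, and let $\gamma$ be their last common ancestor. We bound the probability that $\operatorname{dist}(f(\alpha),f(\beta))\le4\ell$.

If $\beta$ is at least $8\ell$ generations below $\gamma$, its $8\ell$-stem is placed after $\alpha$. A ball of radius $4\ell$ has $O(D^{4\ell})$ vertices. Lemma 8(c) bounds the probability by $O(D^{-4\ell})$.

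Otherwise $\alpha$ is at least $16\ell$ generations below $\gamma$, and the event forces $\operatorname{dist}(f(\alpha),f(\gamma))\le12\ell$. Lemma 8(c), applied to the $16\ell$-stem of $\alpha$, again gives $O(D^{-4\ell})$.

The sum over all pairs is $O(m^2D^{-4\ell})=o(1)$. ∎

The *demand* of a good pair is the configuration $g$ with $g(f(\xi))=r-J_\xi$ for $\xi\in T$, and $g=0$ elsewhere. It is nonzero, since $T$ has a leaf. If $Z\ge g$, then $v$ is reachable.

## 5. The overlap of two strategies

Fix any good pair, with image $U\subseteq V(G)$ and demand $g_0$. Run the process of Section 4 afresh to obtain $(T,f)$, without conditioning on goodness. Call $\xi\in T$ a *hit* if $f(\xi)\in U$. Define
$$
X_\xi=\prod_{\eta\in T_\xi}q^{-\min\{g_0(f(\eta)),\;r-J_\eta\}},
$$
and let $X$ be its value at the root. Only hits contribute factors other than $1$. If $(T,f)$ is good with demand $g$, then $X=q^{-|g_0\wedge g|}$.

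We shall prove, uniformly in the fixed pair, that
$$
\mathbb E\big[X\,\mathbf 1(X>1)\big]=O(D^{-A-2}). \tag{4}
$$

We use three properties of $U$.

**(U1)** *A vertex $u\in U$ has at most $r-g_0(u)+1$ neighbours in $U$.* This holds because the fixed tree is induced.

**(U2)** *From any vertex there are $O(1)$ geodesics of length at most $\ell$ ending in $U$.* Their endpoints are pairwise within distance $2\ell$ in $G$, and hence in the fixed tree. So there are $O(1)$ endpoints, each reached by $O(1)$ geodesics.

**(U3)** *If three hits have pairwise tree distances at most $4\ell$, their median is a hit.* Let their images be $a,b,c$. By goodness, the paths joining $a,b,c$ in the fixed tree are geodesics of $G$. So $U$ meets $I(a,b)\cap I(a,c)\cap I(b,c)$, and Lemma 8(b) applies.

Let $B_k$ be the maximum of $\mathbb E[X_\xi\mid\mathcal H]$ over histories $\mathcal H$ ending with the placement of a hit $\xi$ at level $k$. Let $W_k$ be the same maximum restricted to histories in which the parent of $\xi$ is also a hit. Empty maxima are $0$. Put
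$$
c=(r+1)2^{r+1},\qquad B=c\,(D/\rho)^2.
$$

### 5.1 Prescribed hits

**Lemma 10.** *For $1\le i\le\ell$ there is a number $\delta_i=O(D^{-i})$ with the following property.*

*Let $\mathcal H$ be a history, and let $F$ be a fixed antichain of unplaced nodes of the complete $r$-ary tree. Suppose the $i$-stems of the nodes in $F'\subseteq F$ are pairwise disjoint and unplaced. Then*
$$
\mathbb E\Big[\prod_{\zeta\in F}\mathbf 1(\zeta\text{ is a hit})X_\zeta\ \Big|\ \mathcal H\Big]
\le\mathbb P(F\subseteq T\mid\mathcal H)\;\delta_i^{|F'|}\prod_{\zeta\in F}B_{\operatorname{level}(\zeta)}.
$$

*Proof.* Condition on $J_\alpha$ for all strict ancestors $\alpha$ of nodes in $F$. This determines whether $F\subseteq T$, and we may assume that it holds. Since $F$ is an antichain, we have not conditioned on any number in a subtree $T_\zeta$ with $\zeta\in F$.

For each vertex of $G$, list the geodesics of length $i$ from it to $U$. By (U2), each list has length at most some constant $C_0$.

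If $\zeta\in F'$ is a hit, the path from its $i$th ancestor to $\zeta$ follows a listed geodesic, by Lemma 8(a). Fix the position of that geodesic in its list, for every $\zeta\in F'$. There are at most $C_0^{|F'|}$ choices. Each of the $i|F'|$ stem nodes must now be placed at a vertex determined by the preceding history.

The placements of the stem nodes, and the explorations below the nodes of $F$, occupy disjoint stretches of the process in a fixed order. Given its past, each required placement has probability at most $1/D_0$. Given the past up to the placement of a hit $\zeta$, the factor $X_\zeta$ has expectation at most $B_{\operatorname{level}(\zeta)}$.

Taking conditional expectations from the last stretch to the first proves the lemma, with $\delta_i=C_0D_0^{-i}$. ∎

By the choice of $\ell$,
$$
\theta:=mB\,\delta_\ell^{1/4}=O(D^{-A-2}). \tag{5}
$$

Call a set $P$ of nodes *sparse* if no three of its elements have pairwise tree distances at most $4\ell$. A sparse set has a subset of size at least $|P|/2$ whose pairwise distances exceed $2\ell$, and this subset can be required to contain any one given element. To see this, take a maximal such subset and note that a ball of radius $2\ell$ contains at most two elements of $P$.

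Nodes at distance greater than $2\ell$ have disjoint $\ell$-stems.

### 5.2 Leaving the fixed tree

A branch that leaves $U$ may return to it, for example around a square of the cube. The next lemma shows that all such returns together contribute only a constant factor.

**Lemma 11.** *There is a constant $C_1=C_1(r,A,K)\ge1$ with the following property. Suppose $B_j\le B$ for all $j<k$. Let $\mathcal H$ end just before the placement of a child $\eta$ of a hit $\xi$, where $\xi$ has level $k$. Then*
$$
\mathbb E\big[X_\eta\,\mathbf 1(\eta\text{ is not a hit})\mid\mathcal H\big]\le C_1.
$$

*Proof.* Let $F$ be the set of hits in $T_\eta$ that have no hit as a strict ancestor in $T_\eta$. It is an antichain, and $X_\eta=\prod_{\zeta\in F}X_\zeta$. We sum over its possible values, using Lemmas 7 and 10. The value $F=\emptyset$ contributes at most $1$.

Suppose $F=\{\zeta\}$, and let $i$ be the tree distance from $\xi$ to $\zeta$. Since $\eta$ is not a hit, $i\ge2$. There are $O(1)$ possible nodes with $i\le\ell$, and each contributes at most $B\delta_i=O(1)$. The nodes with $i>\ell$ contribute at most $mB\delta_\ell\le\theta$ in total.

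Suppose $|F|=s\ge2$. The median of three distinct elements of $F\cup\{\xi\}$ is the last common ancestor of two elements of $F$. It lies in $T_\eta$ and is a strict ancestor of both, so it is not a hit. By (U3), the set $F\cup\{\xi\}$ is sparse.

Take a separated subset as above that contains $\xi$, and remove $\xi$. This leaves a set $F'\subseteq F$ with disjoint, unplaced $\ell$-stems and with $|F'|\ge(s-1)/2\ge s/4$. The antichains of size $s$ therefore contribute at most $m^sB^s\delta_\ell^{s/4}=\theta^s$.

By (5), the sum of all contributions is $O(1)$. ∎

### 5.3 Following the fixed tree

We now choose the two remaining constants.

**Lemma 12.** *There are $\varepsilon$ and $C_2$, depending only on $r,A,K$, such that $C_1\varepsilon\le1$ and, for large $D$,*
$$
h(y)\big(1+cq(1+C_1y)\big)\le D_0q^{r-1}\phi(y)\qquad(0\le y\le\varepsilon/q). \tag{6}
$$

*Proof.* We have $D_0/D=1-O(q_0)$. Hence, if $C_2$ is large,
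$$
D_0q^{r-1}\ge\rho\,(D_0/D)(1+C_2q_0)\ge\rho(1+C_2q/4).
$$
By (1) and $\phi\ge1$, it is enough to show that
$$
cq(1+C_1y)h(y)\le\tfrac\rho4(y-y_*)^2+(\rho C_2/4-1)q.
$$
For $y\le y_*+1$, the left side is $O(q)$, so a large $C_2$ suffices.

For $y_*+1\le y\le\varepsilon/q$, we have $h(y)\le(y_*+3)(y-y_*)^2$ and $q(1+C_1y)\le q+C_1\varepsilon$. So a small $\varepsilon$ and a large $D$ suffice. ∎

**Lemma 13.** *For $0\le k\le N$,*
$$
W_k\le\frac{1+cq(1+C_1y_k)}{q^r\phi(y_k)},\qquad B_k\le\frac{c}{q^r\phi(y_k)}. \tag{7}
$$
*For $N\le k\le L$, we have $B_k=O(1)$. In particular, $B_k\le B$ for all $k$.*

*Proof.* At level $0$ we have $X_\xi\le q^{-r}$, so (7) holds.

Let $1\le k\le N$, and assume (7) at all lower levels. Then Lemma 11 applies at level $k$. Put $x=qy_k$, so that $C_1x\le1$. Since $y_k\le h(y_{k-1})$, inequalities (6) and (7) give
$$
W_{k-1}/D_0\le1/x. \tag{8}
$$

Suppose a node $\xi$ at level $k$ has just been placed at $u\in U$. Put $a=r-g_0(u)$. By Lemma 8(a), the children of $\xi$ have distinct images, all different from the image of its parent. By (U1), at most $b$ vertices of $U$ are available to them. Here we may take $b=a$ if the parent of $\xi$ is a hit, and $b=a+1$ in any case.

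Suppose $J_\xi=j$. The factor of $X_\xi$ at $\xi$ itself is $q^{-r+\max(a,j)}$. There are at most $\binom ji\binom bi\,i!$ ways to specify which $i$ children are hits and where they are placed.

Expose the children and their subtrees in order. Given the past, a child required to land at a specified vertex of $U$ contributes an expected factor at most $W_{k-1}/D_0$. By (8), this is at most $1/x$. A child required to miss $U$ contributes at most $C_1$, by Lemma 11. Therefore
$$
\begin{aligned}
\mathbb E[X_\xi\mid\mathcal H]
&\le\sum_{j=0}^r\frac{y_k^j}{j!\,\phi(y_k)}\,q^{-r+\max(a,j)}\sum_{i=0}^{\min(j,b)}\binom ji\binom bi\,i!\;x^{-i}C_1^{\,j-i}\\
&=\frac1{q^r\phi(y_k)}\sum_{j=0}^r\sum_{i=0}^{\min(j,b)}\binom bi\,q^{\max(a-j,0)}\,\frac{(C_1x)^{j-i}}{(j-i)!}.
\end{aligned}
$$
The last double sum is at most $(r+1)2^b\le c$. This proves the bound on $B_k$.

Now take $b=a$. The term $i=j=a$ equals $1$. Every other term either has $j>i$ and contains a factor $C_1x$, or has $j<a$ and contains a factor $q$. So the double sum is at most $1+c(q+C_1x)$. This proves the bound on $W_k$ and completes the induction.

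Since $qy_N=\varepsilon$, inequality (7) gives $B_N\le c\,r!\,\varepsilon^{-r}=O(1)$. A node at a level $k>N$ has $r$ children and no demand. As long as the lower levels satisfy $B_j\le B$, Lemma 11 gives
$$B_k\le(C_1+B_{k-1})^r.$$
There are only $5\ell$ such levels. By induction all these $B_k$ are $O(1)$, and hence at most $B$ for large $D$. ∎

### 5.4 Proof of (4)

Nodes of depth less than $\ell$ have no demand. Among the hits of depth at least $\ell$, let $F$ consist of those with no other such hit as an ancestor. Then $X=\prod_{\zeta\in F}X_\zeta$, and $X>1$ implies $F\ne\emptyset$.

Split $F$ into the set $F_1$ of its nodes of depth at most $5\ell$ and the set $F_2$ of its deeper nodes. There are $O(1)$ possibilities for $F_1$. Its nodes have levels at least $N$, so Lemma 13 gives
$$\prod_{\zeta\in F_1}B_{\operatorname{level}(\zeta)}=O(1).$$

If $F_2=\emptyset$, apply Lemma 10 with the $\ell$-stem of one node of $F_1$. These cases contribute $O(\delta_\ell)$.

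The set $F_2$ is always sparse. Otherwise three of its nodes would be pairwise within distance $4\ell$. Their median would have depth greater than $\ell$, would be a strict ancestor of one of them, and would be a hit by (U3). This contradicts the definition of $F$.

So if $|F_2|=s\ge1$, at least $s/2$ of its nodes have disjoint $\ell$-stems. By Lemmas 7, 10 and 13, these cases contribute $O(m^sB^s\delta_\ell^{s/2})=O(\theta^s)$, uniformly in $s$.

Altogether,
$$
\mathbb E[X\,\mathbf 1(X>1)]=O\Big(\delta_\ell+\sum_{s\ge1}\theta^s\Big)=O(D^{-A-2}).
$$
This proves (4). ∎

## 6. Completion of the proofs and applications

**Proof of Theorem 3.** Let $\nu$ be the law of the demand of $(T,f)$, conditioned on goodness. By Lemma 9, this conditioning at most doubles the expectation in (4). So Lemma 6 applies with $\Gamma=O(D^{-A-2})$. For large $D$ it gives
$$
\mathbb P_q(v\text{ is not reachable})\le\exp(-D^{A+1}).
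$$
Take a union bound over $v$ and apply Lemma 4. For $t\ge t_+$, a random $t$-configuration is unsolvable with probability at most
$$\tfrac43\,n\exp(-D^{A+1})\le\exp(-D^A).$$

It remains to estimate $t_+$. At least $(D-K)^3$ geodesics of length three start at any vertex, and at most $K^3$ of them share an endpoint. Thus $n=\Omega(D^3)$, so $(nq)^{-1/2}=O(1/D)$. It follows that $t_+=(1+O(q_0))q_0n$. ∎

The same bound on $n$, used in Theorem 2, gives the lower half of (2).

**Proof of Theorem 1.** The cube is $d$-regular, is $(R,R)$-spreading for every $R$, and has $2^d\le e^d$ vertices. Apply Theorems 2 and 3 with $r=2$, $A=1$ and $\Delta=D=d$. ∎

**Corollary 14.** *Fix $r$ and $A$. Formula (2) holds as $D\to\infty$ for $D$-regular graphs with at most $\exp(D^A)$ vertices in either of the following classes:*

1. *Cartesian products of connected regular graphs of bounded degree, including high-dimensional tori and Hamming graphs over a fixed alphabet;*
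2. *graphs whose girth exceeds a constant depending only on $r$ and $A$.*

*Also, there is an absolute constant $c_0>0$ such that, if $\log n\ll np\le n^{c_0}$, then with high probability*
$$\tau(G(n,p))=(\sqrt2-1+o(1))/p.$$

*Proof.* In a product, vertices at distance at most $R$ differ in at most $R$ coordinates. A step in any other coordinate increases their distance. So if the factors have degree at most $k$, the product is $(R,kR)$-spreading.

A graph of girth greater than $2R+1$ is $(R,1)$-spreading.

In $G(n,p)$, all degrees are $(1+o(1))np$ with high probability. Take $A=1$. If $(R,2)$-spreading fails at $u,v$, consider the paths in a breadth-first tree from $u$ to $v$ and to three offending neighbours of $v$. Adding the three edges at $v$ gives a subgraph with at most $4R+1$ vertices and more edges than vertices.

Such a subgraph exists with probability $O((np)^{4R+2}/n)$. This is $o(1)$ for $c_0=1/(4R+3)$. Now apply Theorems 2 and 3. ∎

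Finally, let $r=2$ and let $K_s^k$ be the $k$th Cartesian power of the complete graph $K_s$. Bekmetjev and Hurlbert [2, Theorem 4] proved that the threshold of $K_s^2$ has order $s$. In particular, a random $t$-configuration on $K_s^2$ is solvable with high probability when $t/s\to\infty$. They suggested that $K_s^k$ might have threshold of order $s^{k/2}$ for every fixed $k$. This fails for every $k\ge3$.

**Corollary 15.** *For fixed $k\ge3$, we have $\tau(K_s^k)=\Theta(s^{k-1})$ as $s\to\infty$.*

*Proof.* The degree is $k(s-1)$, so Theorem 2 gives the lower bound.

For the upper bound, fix a copy of $K_s^2$ by fixing $k-2$ coordinates. By [2] and concentration of the number of pebbles, there is a constant $C$ such that, for $q=C/s$ and large $s$, this copy is solvable with $\mathbb P_q$-probability at least $1-2^{-k}$.

Add together $b=2^{k-2}$ independent $\mathbb P_q$-configurations. With probability at least $3/4$, their sum can deliver $b$ pebbles to any chosen vertex of the copy. Every vertex of $K_s^k$ is within distance $k-2$ of the copy, so the sum is then solvable.

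At a given vertex, the sum has at least $j$ pebbles with probability at most $\binom{b+j-1}{j}q^j\le(bq)^j$. Its law is therefore stochastically dominated by $\mathbb P_{bq}$. Lemma 4 gives $\tau(K_s^k)=O(s^{k-1})$. ∎

Bushaw and Kettle [4] disproved the threshold analogue of Graham's conjecture, which asserted that $\tau(G\,\square\,H)=O(\tau(G)\tau(H))$. Corollary 15 shows that it fails by a polynomial factor: for $G=K_s^2$, we have $\tau(G\,\square\,G)=\Theta(\tau(G)^3)$.
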